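\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\ri}{ri}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\weak}[1]{\xRightarrow{#1}}
\newcommand{\lift}[1]{\mathrel{\overline{#1}}}
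\newcommand{\EXP}{\textnormal{\textsc{ExpTime}}}

\title{Deciding weak timed bisimilarity\\ for probabilistic timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilistic timed automata combine real-valued clocks, non-determinism and discrete random choice. Their strong timed bisimilarity is known to be decidable, and so are equivalences that forget durations. To our knowledge, decidability has remained open for weak timed bisimilarity, which hides internal moves but keeps exact durations. We prove that weak timed bisimilarity and weak timed similarity are \EXP-complete. This holds both when a weak step is only required to terminate almost surely and when it is required to be finite. Similarity is already hard with one clock and bisimilarity with two. The upper bound extends to networks of automata with hiding.
\end{abstract}

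\section{Introduction}

Timed automata \cite{AD94} and Segala's probabilistic automata \cite{Seg95,SL95} are standard models of real-time and of randomised concurrent systems, respectively. Many protocols need both features: a station picks a back-off at random and then waits for it to expire. Probabilistic timed automata (PTAs) \cite{KNSS02} are the usual model for such systems. To compare a protocol with its specification one hides the internal moves and asks whether the two exhibit the same actions, at the same times and with the same probabilities. The branching-time equivalence that expresses this is \emph{weak timed bisimilarity}, and the corresponding preorder is \emph{weak timed similarity}.

Algorithms are available as soon as one of the three ingredients is dropped. Without probabilities, \v{C}er\=ans decided timed bisimilarity using regions over the clocks of both systems \cite{Cer92}. Without time, weak bisimilarity of finite Segala systems is decidable \cite{CS02}, even in polynomial time \cite{TH15}. Without hiding, Sproston and Troina proved that timed similarity and bisimilarity of PTAs are \EXP-complete \cite{ST10}.

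When all three are present, a delay of length $d$ is answered by an entire randomised computation. Its branches may cut $d$ into different pieces and reset different clocks, there may be infinitely many of them, and each must last exactly $d$. The resulting distribution can have infinite support and must match the challenge exactly. None of the above algorithms applies to this situation as it stands.

In this paper we settle the problem. There are two established notions of weak step for Segala systems. In the operational one a scheduler has to stop with probability one \cite{Seg95}. In the inductive one, used in coalgebraic accounts of saturation \cite{Bre15,BP19}, a weak step is built from finitely many steps and convex combinations. They induce different equivalences and we treat both. Our main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{For either notion of weak step, weak timed similarity and weak timed bisimilarity of probabilistic timed automata are \EXP-complete.}
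\end{quote}

\subsection*{Synopsis and related work}

The closest earlier work is \cite{ST10}. With it and with \cite{Cer92} we share the use of regions on pairs of states. The description of weak steps of a finite system by linear flow constraints is due to Turrini and Hermanns \cite{TH15}; similar constraints appear in multi-objective model checking \cite{EKVY08}. Weak timed equivalences for Segala systems are defined by saturation in \cite{BP19}, where decidability is not considered. Our proof proceeds by:
\begin{itemize}
\item showing that answers compose, so that only delays of length at most one need to be tested (Section~\ref{sec:saturation});
\item deciding in polynomial time whether a finite system can match a given distribution, by an almost surely terminating weak step or by a finite one (Section~\ref{sec:exit});
\item representing all answers to timed challenges in one finite system (Section~\ref{sec:model});
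\item computing the two relations by refinement, and proving matching lower bounds (Section~\ref{sec:main}).
\end{itemize}
Definitions are in Section~\ref{sec:pta} and the tools we borrow are in Section~\ref{sec:background}. Section~\ref{sec:beyond} covers networks and time-abstract relations, and Section~\ref{sec:conclusion} concludes. Two routine proofs are given in the appendix.

\section{Probabilistic timed automata and behavioural equivalences}
\label{sec:pta}

All distributions have countable support and total mass one. We write $\delta_s$ for the Dirac distribution at $s$ and $f_*\mu$ for the image of $\mu$ under a map $f$. For $R\subseteq S\times S'$ we write $\mu\lift{R}\nu$ if there is a \emph{coupling} of $\mu$ and $\nu$ in $R$, that is, a distribution on $R$ with marginals $\mu$ and $\nu$. If $R$ is an equivalence, this says that $\mu$ and $\nu$ give each class the same mass.

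\subsection{Weak steps and weak equivalences}

Let $O$ be a monoid, whose elements we call \emph{observations}. A \emph{system over $O$} consists of a set $S$ of states and a set of \emph{steps} $s\step{o}\mu$, where $s\in S$, $o\in O$, and $\mu$ is a finitely supported distribution on $S$. When $O$ is trivial we omit observations.

A \emph{derivation} is a countable rooted tree whose nodes are labelled by states. The children of each inner node carry positive weights that sum to one. An inner node labelled $s$ is of one of two kinds:
\begin{itemize}
\item a \emph{choice node}, all of whose children are labelled $s$;
\item a \emph{step node}, which is marked with a step $s\step{o}\mu$ and has finitely many children, those labelled $u$ having total weight $\mu(u)$.
\end{itemize}
The \emph{mass} of a node is the product of the weights on the path to it. Its \emph{observation} is the product, from the root downwards, of the observations of the step nodes strictly above it. A derivation is \emph{complete} if its leaves have total mass one.

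\begin{lemma}\label{lem:leaf}
In a complete derivation, the subtree rooted at any node contains a leaf.
\end{lemma}

We write $s\weak{o}_\omega\nu$ if there is a complete derivation with root labelled $s$ in which every leaf has observation $o$ and the leaves labelled $u$ have total mass $\nu(u)$. These are Segala's weak combined steps, with the random choices of the scheduler displayed as nodes. We write $s\weak{o}_\fin\nu$ if the derivation can be chosen finite. \emph{From now on $\star$ stands for either $\omega$ or $\fin$, and is fixed.}

\begin{definition}
Let $R$ be a relation between the states of two systems over $O$.
\begin{itemize}
\item A step $s\step{o}\mu$ is \emph{$R$-answered from} $s'$ if $s'\weak{o}_\star\nu$ for some $\nu$ with $\mu\lift{R}\nu$.
\item $R$ is a \emph{weak simulation} if, whenever $s\mathrel{R}s'$, every step from $s$ is $R$-answered from $s'$.
\item $R$ is a \emph{weak bisimulation} if $R$ and $R^{-1}$ are weak simulations.
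\end{itemize}
We write $s\preceq_\star s'$ (resp.\ $s\sim_\star s'$) if some weak simulation (resp.\ bisimulation) relates $s$ to $s'$.
\end{definition}

\subsection{Probabilistic timed automata and their semantics}

Fix a finite alphabet $\Sigma$ and a silent action $\tau\notin\Sigma$. Put $\hat a=a$ for $a\in\Sigma$, and let $\hat\tau=\eps$ be the empty word. A \emph{constraint} on a finite set $X$ of clocks is a conjunction of comparisons $x\bowtie c$ with $x\in X$, $c\in\mathbb{N}$ and ${\bowtie}\in\{<,\leq,=,\geq,>\}$. For a valuation $v\colon X\to\Rp$, the valuation $v+d$ adds $d$ to every clock and $v[Y]$ sets the clocks of $Y$ to zero.

\begin{definition}
A \emph{probabilistic timed automaton} $\mathcal{A}=(L,X,\inv,E)$ consists of finite sets $L$ of locations and $X$ of clocks, a constraint $\inv(l)$ for each location, and a finite set $E$ of edges $(l,g,a,\rho)$. Here $l\in L$, $g$ is a constraint, $a\in\Sigma\cup\{\tau\}$, and $\rho$ is a rational distribution on $2^X\times L$.
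\end{definition}

Numbers are written in binary and distributions are given by listing their supports. The set $S$ of \emph{states} of $\mathcal{A}$ consists of the pairs $(l,v)$ with $v\models\inv(l)$. An edge $(l,g,a,\rho)$ is \emph{enabled} at $(l,v)$ if $v\models g$ and $(l',v[Y])\in S$ for all $(Y,l')\in\supp\rho$. The semantics of $\mathcal{A}$ is the system over the product monoid $\Sigma^*\times(\Rp,+)$ with the following steps:
\begin{itemize}
\item $(l,v)\step{(\hat a,0)}\mu$ for each enabled edge $(l,g,a,\rho)$, where $\mu$ is the image of $\rho$ under $(Y,l')\mapsto(l',v[Y])$;
\item $(l,v)\step{(\eps,d)}\delta_{(l,v+d)}$ for each $d\geq0$ with $v+d\models\inv(l)$.
\end{itemize}
On this system, $\preceq_\star$ and $\sim_\star$ are called \emph{weak timed similarity} and \emph{weak timed bisimilarity}. Thus an action must be answered without letting time pass, and a delay must be answered by silent moves and delays of the same total duration on every branch that reaches a leaf. The decision problems take as input an automaton and two of its states with rational valuations. Two automata are compared by forming their disjoint union.

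\begin{example}
Take one clock $x$ and two locations, with $\inv(l_0)=(x\leq0)$ and $\inv(l_1)$ true. The location $l_0$ has a silent edge that leads to $l_0$ and to $l_1$ with probability $\frac12$ each, and $l_1$ has a loop labelled $a$. Then $(l_0,0)\sim_\omega(l_1,0)$: the first state answers any step by retrying until it reaches the second, and the second answers the silent step by staying put. In contrast, every finite derivation from $(l_0,0)$ has a leaf with observation $(\eps,0)$. Hence $(l_0,0)$ cannot answer $a$ finitely, and $(l_0,0)\not\sim_\fin(l_1,0)$.
\end{example}

\section{Background}
\label{sec:background}

\subsection{Couplings}

The lifting $\overline{R}$ is monotone in $R$ and commutes with taking converses. We write $R\mathbin{;}R'$ for the composite of relations in diagrammatic order. The following facts are standard.

\begin{lemma}\label{lem:coupling}
\begin{enumerate}
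\item If $\mu\lift{R}\nu$ and $\nu\lift{R'}\xi$, then $\mu\lift{R\mathbin{;}R'}\xi$.
\item For maps $f$ and $g$, we have $f_*\mu\lift{R}g_*\nu$ if and only if $\mu\lift{(f\times g)^{-1}R}\nu$.
\end{enumerate}
\end{lemma}

\subsection{Regions}

Let $C$ be a finite set of clocks and let $M\geq1$ be an integer. Two valuations of $C$ are \emph{region equivalent}, written $v\approx v'$, if the same clocks exceed $M$ in both and, on the remaining clocks, they agree on the integer parts, on which fractional parts are zero, and on the order of the fractional parts. The classes are called \emph{regions}. There are at most $|C|!\,(4M+4)^{|C|}$ of them, and their resets, restrictions and time successors are computable in time polynomial in this bound \cite{AD94}. If $v\approx v'$, then:
\begin{enumerate}
\item[(R1)] $v$ and $v'$ satisfy the same constraints with constants at most $M$;
\item[(R2)] $v[Y]\approx v'[Y]$, and the restrictions of $v$ and $v'$ to any set of clocks are equivalent;
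\item[(R3)] for every $d\geq0$ there is $d'\geq0$ with $v+d\approx v'+d'$;
\item[(R4)] for every value $r$ of an additional clock there is $r'$ with $(v,r)\approx(v',r')$.
\end{enumerate}
The first three properties are classical \cite{AD94}. For (R4), give $r'$ the integer part of $r$, and place its fractional part relative to $0$ and to those of $v'$ as the fractional part of $r$ is placed in $v$, looking only at clocks that do not exceed $M$.

\subsection{Convexity}

We use three facts on linear inequalities and convex sets.
\begin{itemize}
\item Rational linear programs are solvable in polynomial time \cite{Sch86}.
\item If $Az=b$ has no solution $z\geq0$, then there is $y$ with $y^{\mathsf T}A\geq0$ and $y^{\mathsf T}b<0$ (Farkas' lemma \cite{Sch86}).
\item Write $\ri K$ for the relative interior of a convex set $K\subseteq\mathbb{R}^n$. Convex sets with the same closure have the same relative interior, and $f(\ri K)=\ri f(K)$ for every linear map $f$ \cite[Theorems~6.3 and~6.6]{Roc70}.
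\end{itemize}

\section{Saturation and composition of answers}
\label{sec:saturation}

A weak simulation is only required to answer single steps. In this section we show that it then answers weak steps as well. This transfer property is familiar for untimed systems \cite{Seg95}. We need it over an arbitrary monoid, for both values of $\star$, and relative to a subset of the steps.

\begin{theorem}\label{thm:transfer}
Let $R$ be a relation between two systems over $O$ and let $T$ be a set of steps of the first. Assume that, whenever $s\mathrel{R}s'$, every step of $T$ from $s$ is $R$-answered from $s'$. If $s\mathrel{R}s'$ and $s\weak{o}_\star\mu$ is witnessed by a derivation that uses only steps of $T$, then $s'\weak{o}_\star\nu$ for some $\nu$ with $\mu\lift{R}\nu$.
\end{theorem}

\begin{proof}
Let $D$ be the given derivation. We build a derivation $D'$ from $s'$ in which certain nodes are \emph{checkpoints}. Each checkpoint is tagged with a node of $D$ whose label is $R$-related to its own. The root of $D'$ is a checkpoint tagged with the root of $D$. A checkpoint $m$ with label $u'$ and tag $n$ is expanded as follows.
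\begin{itemize}
\item If $n$ is a leaf, so is $m$.
\item If $n$ is a choice node, so is $m$. For each child $n_1$ of $n$ it has a child of the same weight, which is a checkpoint tagged $n_1$.
\item Let $n$ be marked with the step $u\step{p}\mu_n$. Choose a derivation witnessing an answer $u'\weak{p}_\star\nu_m$ and a coupling $\gamma$ of $\mu_n$ and $\nu_m$ in $R$. Graft this derivation at $m$ and turn each of its leaves into a choice node. If such a leaf is labelled $u''$, then for each child $n_1$ of $n$, with label $u_1$ and weight $w$, it receives a child of weight
\[
\frac{\gamma(u_1,u'')}{\nu_m(u'')}\cdot\frac{w}{\mu_n(u_1)},
\]
which is a checkpoint tagged $n_1$. Children of weight zero are omitted.
\end{itemize}
In the last case the new weights sum to one, and a positive weight implies $u_1\mathrel{R}u''$. Moreover, the new checkpoints tagged $n_1$ have total mass
\[
\mass(m)\sum_{u''}\gamma(u_1,u'')\,\frac{w}{\mu_n(u_1)}=\mass(m)\,w,
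\]
and their observation is that of $m$ multiplied by $p$.

By induction on the depth of $n$, the checkpoints tagged $n$ have total mass $\mass(n)$ and have the same observation as $n$. The leaves of $D'$ are exactly the checkpoints tagged with leaves of $D$. Hence $D'$ is complete and all its leaves have observation $o$. Pairing the label of the tag of each leaf with the label of the leaf gives the required coupling. If $\star=\fin$, then $D$ and all grafted derivations are finite, and so is $D'$.
\end{proof}

\begin{corollary}\label{cor:compose}
The composite of two weak simulations is a weak simulation. In particular, $\preceq_\star$ is a preorder and $\sim_\star$ is an equivalence.
\end{corollary}

\begin{proof}
Answer a step using the first simulation, transfer the answer along the second by Theorem~\ref{thm:transfer}, and apply Lemma~\ref{lem:coupling}(1). The identity is a weak bisimulation.
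\end{proof}

Thus $\sim_\star$ is unchanged if bisimulations are required to be equivalences, or to answer weak steps rather than single ones.

We now return to an automaton $\mathcal{A}$. Call a step \emph{short} if its duration is at most one, and for $R\subseteq S\times S$ put
\[
F(R)=\{(s,s')\mid\text{every short step from $s$ is $R$-answered from $s'$}\}.
\]
The operator $F$ is monotone.

\begin{corollary}\label{cor:short}
$R$ is a weak simulation on $\mathcal{A}$ if and only if $R\subseteq F(R)$.
\end{corollary}

\begin{proof}
One direction is immediate. For the other, the only steps that are not short are delays $d>1$. Invariants are convex, so such a delay can be cut into $\lceil d\rceil$ short ones, which form a finite derivation. Apply Theorem~\ref{thm:transfer} with $T$ the set of short steps.
\end{proof}

\section{Weak steps of finite systems}
\label{sec:exit}

An instance of the \emph{exit problem} consists of a system over the trivial monoid with a finite set $Q$ of states and finitely many rational steps, a state $q_0$, a finite set $J$, a rational distribution $\rho$ on $J$, and a relation $H\subseteq J\times Q$. It is \emph{positive} if $q_0\Rightarrow_\star\nu$ for some $\nu$ with $\rho\lift{H}\nu$. In this section we solve the problem in polynomial time.

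\subsection{Plans and flows}

An \emph{option} at $q$ is either a step $t=(q\to\mu_t)$ or an \emph{exit} $(j,q)\in H$. We write $\src(b)$ for the state at which $b$ is an option. A \emph{plan} is a complete derivation in which each leaf is marked with an exit at its label. Its root is labelled $q_0$ unless we say otherwise. Its \emph{yield} is the distribution that assigns to $j$ the mass of the leaves marked with an exit of the form $(j,q)$.

An instance is positive exactly when there is a plan with yield $\rho$, which must be finite if $\star=\fin$. Indeed, the marks of a plan define a coupling. Conversely, a coupling tells us how to split each leaf of a derivation, by a choice node, into finitely many marked leaves.

A \emph{flow on} a set $B$ of options is a vector $z\in\Rp^{B}$, extended by zero outside $B$, such that for all $q\in Q$
\begin{equation}\label{eq:flow}
\out(q)=\delta_{q_0}(q)+\sum_{t}z_t\,\mu_t(q),
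\qquad\text{where }\out(q)=\sum_{\src(b)=q}z_b .
\end{equation}
Its \emph{yield} assigns $\sum_q z_{(j,q)}$ to $j$. Summing \eqref{eq:flow} over $q$ shows that the yield has total mass one. Every finite plan defines a flow with the same yield: let $z_b$ be the total mass of the nodes marked $b$.

\begin{lemma}\label{lem:flow-plan}
For every flow $z$ on $B$ there is a plan that has the same yield and uses only options in $B$. Every label occurring in this plan is the source of an option in $B$.
\end{lemma}

\begin{proof}
The plan proceeds in rounds. A round starts at a choice node labelled $q$ with $\out(q)>0$. This node has a child of weight $z_b/\out(q)$ for each option $b$ at $q$ with $z_b>0$. If $b$ is an exit, the child is a leaf marked $b$. If $b$ is a step, the child is a step node marked $b$, and its children start the next round. By \eqref{eq:flow}, $\out$ is positive at $q_0$ and at the labels of all these children.

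Let $m_n(q)$ be the total mass of the nodes labelled $q$ that start one of the first $n$ rounds. Then $m_0=0$ and
\[
m_{n+1}(q)=\delta_{q_0}(q)+\sum_{t\,:\,z_t>0}m_n(\src t)\,\frac{z_t}{\out(\src t)}\,\mu_t(q).
\]
By induction and \eqref{eq:flow}, $m_n(q)\leq\out(q)$. Hence the masses entering successive rounds have a finite sum and tend to zero, so the derivation is complete. The same bound shows that the leaves marked $(j,q)$ have mass at most $z_{(j,q)}$. Both quantities sum to one over all exits, so they are equal.
\end{proof}

\subsection{Almost surely terminating steps}

The next characterisation is in essence that of \cite{TH15}. We include a short proof by duality, which also covers plans of infinite expected length.

\begin{proposition}\label{prop:omega}
For $\star=\omega$, an instance is positive if and only if some flow has yield $\rho$. Hence the exit problem is decidable in polynomial time.
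\end{proposition}

\begin{proof}
Sufficiency is Lemma~\ref{lem:flow-plan}. If no flow has yield $\rho$, then Farkas' lemma gives $h\colon Q\to\mathbb{R}$ and $c\colon J\to\mathbb{R}$ such that, for all steps $t$ and exits $(j,q)$,
\[
h(\src t)\geq\sum_{q'}\mu_t(q')h(q'),\qquad h(q)\geq c(j),\qquad h(q_0)<\sum_j\rho(j)c(j).
\]
Suppose that a plan has yield $\rho$. Let $\Phi_n$ be the sum of $\mass(m)\,h(\text{label of }m)$ over the nodes $m$ of depth $n$ and the leaves $m$ of smaller depth. Then $\Phi_0=h(q_0)$, and $\Phi_{n+1}\leq\Phi_n$ by the first inequality. Since $h$ is bounded and the plan is complete, $\Phi_n$ converges to the same sum taken over all leaves. By the second inequality this limit is at least $\sum_j\rho(j)c(j)$, which contradicts the third.
\end{proof}

\subsection{Finite steps}

The yields of finite plans need not form a closed set. In particular, it is not enough to check that a suitable flow exists and that every state has some finite plan.

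\begin{example}
Take one step $q_0\to\frac12\delta_{q_0}+\frac12\delta_{q_1}$ and the exits $(0,q_0)$ and $(1,q_1)$. Every distribution on $\{0,1\}$ is the yield of a flow, and each state can exit at once. Yet no finite plan has yield $\delta_1$.
\end{example}

For a set $B$ of options, let $\Att(B)$ be the least set of states that contains the source of every exit in $B$, and contains the source of a step $t\in B$ whenever it contains $\supp\mu_t$. By induction on this definition, every state of $\Att(B)$ labels the root of a finite plan that uses only options in $B$.

Start with the set $B$ of all options and repeat the following until $B$ no longer changes.
\begin{enumerate}
\item If no flow on $B$ has yield $\rho$, reject.
\item Delete every option that vanishes in all flows on $B$ with yield $\rho$.
\item Delete every step $t$ with $\supp\mu_t\not\subseteq\Att(B)$.
\end{enumerate}
If the loop ends without rejecting, accept.

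\begin{proposition}\label{prop:fin}
For $\star=\fin$, this procedure decides the exit problem in polynomial time.
\end{proposition}

\begin{proof}
Each pass solves at most $|B|+1$ linear programs and computes one least fixed point. Each pass but the last deletes an option. This gives the time bound.

Suppose that a finite plan has yield $\rho$ and that its options are all in $B$. Its flow shows that instruction (1) does not reject and that (2) keeps these options. By induction from the leaves, all its labels belong to $\Att(B)$, so (3) keeps them too. Hence the procedure accepts.

Conversely, suppose that it accepts with final set $B$. Let $Z\subseteq\mathbb{R}^B$ be the convex set of all flows on $B$ and let $P$ be the set of their yields. Since (2) deletes nothing, an average of flows with yield $\rho$ is strictly positive on $B$. As $Z$ is the intersection of an affine subspace with the non-negative orthant, this average lies in $\ri Z$. The yield is a linear function of the flow, so $\rho\in\ri P$.

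Let $K$ be the set of yields of finite plans that use only options in $B$. Then $K\subseteq P$, and $K$ is convex because two plans can be joined under a choice node. We claim that $K$ is dense in $P$. Since (3) deletes nothing, the source of every option in $B$ lies in $\Att(B)$. Given a flow on $B$, take the plan constructed in Lemma~\ref{lem:flow-plan}. It is finitely branching and its labels lie in $\Att(B)$. Keep its first $n$ rounds and replace the subtree at each node that starts round $n+1$ by a finite plan over $B$. This gives a finite plan. The mass of the replaced nodes tends to zero, so the yields of these plans converge to that of the flow, as claimed.

The convex sets $K$ and $P$ therefore have the same closure, and $\rho\in\ri P=\ri K\subseteq K$.
\end{proof}

\section{A finite model of timed answers}
\label{sec:model}

Fix an automaton $\mathcal{A}$ and let $M\geq1$ bound its clock constants. We use regions over two copies of $X$, one for the challenging state and one for the answering state, and one further clock that measures the duration of the answer. Their number is at most
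\[
N=(2|X|+1)!\,(4M+4)^{2|X|+1}.
\]
Two pairs of states $((l,u),(l',v))$ and $((l,\tilde u),(l',\tilde v))$ are \emph{equivalent} if $(u,v)\approx(\tilde u,\tilde v)$. A relation on $S$ is \emph{regional} if it is a union of classes of this equivalence.

\subsection{The answer system}

The \emph{answer system} $\mathcal{W}$ is a system over the trivial monoid. Its states are the tuples $(u,s,r,k)$, where $u$ is a valuation of $X$, $s\in S$, $r\in[0,1]$ and $k\in\Sigma\cup\{\eps\}$. Here $u$ holds the challenger's clocks, $s$ is the current state of the answer, $1-r$ is the time it still has to spend, and $k$ is the word it still has to produce. The steps of $\mathcal{W}$ are induced by those of $\mathcal{A}$:
\begin{itemize}
\item if $s\step{(\eps,d)}\mu$ and $r+d\leq1$, there is a step from $(u,s,r,k)$ to the image of $\mu$ under $s'\mapsto(u+d,s',r+d,k)$;
\item if $s\step{(a,0)}\mu$ with $a\in\Sigma$, there is a step from $(u,s,r,a)$ to the image of $\mu$ under $s'\mapsto(u,s',r,\eps)$.
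\end{itemize}
The challenger's clocks advance \emph{during} the answer and are never reset. Consequently all the clocks of $\mathcal{W}$ run at the same rate.

A \emph{challenge} at $(l,u)\in S$ is a triple $(k,d,\rho)$ of one of two forms: $(\hat a,0,\rho)$ for an enabled edge $(l,g,a,\rho)$, or $(\eps,d,\delta_{(\emptyset,l)})$ for $d\in[0,1]$ with $u+d\models\inv(l)$. It denotes the step
\[
(l,u)\step{(k,d)}f_*\rho,\qquad\text{where }f(Y,l')=(l',(u+d)[Y]).
\]
The steps obtained in this way are exactly the short ones. For $R\subseteq S\times S$, define a relation $G_R$ between $2^X\times L$ and the states of $\mathcal{W}$ by
\[
(Y,l')\mathrel{G_R}(u,s,r,k)\iff r=1,\quad k=\eps,\quad\text{and}\quad(l',u[Y])\mathrel{R}s .
\]

\begin{lemma}\label{lem:answer}
A challenge $(k,d,\rho)$ at $(l,u)$ is $R$-answered from $s$ if and only if $(u,s,1-d,k)\Rightarrow_\star\xi$ in $\mathcal{W}$ for some $\xi$ with $\rho\lift{G_R}\xi$.
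\end{lemma}

\begin{proof}
Put $\iota(s')=(u+d,s',1,\eps)$ and let $f$ be as above. Then $(Y,l')\mathrel{G_R}\iota(s')$ holds exactly when $f(Y,l')\mathrel{R}s'$. Two applications of Lemma~\ref{lem:coupling}(2) give, for every distribution $\nu$ on $S$,
\begin{equation}\label{eq:match}
f_*\rho\lift{R}\nu\iff\rho\lift{G_R}\iota_*\nu .
\end{equation}

Consider a derivation witnessing $s\weak{(k,d)}_\star\nu$. By Lemma~\ref{lem:leaf}, if a node has observation $(k',e)$, then $e\leq d$ and $k=k'k''$ for some $k''$. Replace its label $s'$ by $(u+e,s',1-d+e,k'')$. The result is a derivation in $\mathcal{W}$ witnessing $(u,s,1-d,k)\Rightarrow_\star\iota_*\nu$.

Conversely, consider a derivation witnessing $(u,s,1-d,k)\Rightarrow_\star\xi$ with $\rho\lift{G_R}\xi$. Keep only the second component of each label, and mark each step node with a step of $\mathcal{A}$ that induces its mark. This is a derivation in $\mathcal{A}$. By induction on depth, a node that now has observation $(k',e)$ originally had a label $(u+e,s',1-d+e,k'')$ with $k=k'k''$. At a leaf, the definition of $G_R$ forces $e=d$ and $k''=\eps$. Hence the new derivation witnesses $s\weak{(k,d)}_\star\nu$ for some $\nu$ with $\xi=\iota_*\nu$.

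In both directions we conclude by \eqref{eq:match}.
\end{proof}

\subsection{The region quotient}

Identify the states $(u,(l,v),r,k)$ and $(\tilde u,(l,\tilde v),\tilde r,k)$ of $\mathcal{W}$ when $(u,v,r)\approx(\tilde u,\tilde v,\tilde r)$, and let $\pi$ be the quotient map. Let $\mathcal{Q}$ be the system whose states are the classes and which has a step $\pi(w)\to\pi_*\mu$ for each step $w\to\mu$ of $\mathcal{W}$.

\begin{lemma}\label{lem:quotient}
The system $\mathcal{Q}$ is finite and computable in time polynomial in $|\mathcal{A}|$ and $N$. Moreover, $\pi(w)\Rightarrow_\star\zeta$ if and only if $w\Rightarrow_\star\xi$ for some $\xi$ with $\pi_*\xi=\zeta$.
\end{lemma}

\begin{proof}
Let $\pi(w)=\pi(\tilde w)$ and $w\to\mu$. We claim that $\tilde w\to\tilde\mu$ for some $\tilde\mu$ with $\pi_*\tilde\mu=\pi_*\mu$. If the step comes from an edge, then by (R1) and (R2) the same edge is enabled at $\tilde w$, and each of its outcomes leads from $w$ and from $\tilde w$ to the same class. If the step is a delay, (R3) supplies a delay from $\tilde w$ into the same class, and by (R1) this delay respects the invariant and the bound $r\leq1$.

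Thus the steps from a class are given by the edges enabled in it and by its time successors that satisfy the invariant and $r\leq1$. This proves the first assertion. The claim also shows that the graph of $\pi$ and its converse are weak simulations. A coupling of $\xi$ and $\zeta$ in the graph of $\pi$ exists exactly when $\pi_*\xi=\zeta$, so the second assertion follows from Theorem~\ref{thm:transfer}.
\end{proof}

\begin{proposition}\label{prop:single}
Let $R$ be regional. Whether a challenge $(k,d,\rho)$ at $(l,u)$ is $R$-answered from $s$ depends only on $\rho$ and on the class $\pi(u,s,1-d,k)$. It can be decided in time polynomial in $|\mathcal{A}|$ and $N$.
\end{proposition}

\begin{proof}
By (R1) and (R2), $G_R=(\mathrm{id}\times\pi)^{-1}H$ for a relation $H$ that can be read off from $R$. By Lemmas~\ref{lem:answer}, \ref{lem:quotient} and~\ref{lem:coupling}(2), the challenge is answered if and only if $\pi(u,s,1-d,k)\Rightarrow_\star\zeta$ in $\mathcal{Q}$ for some $\zeta$ with $\rho\lift{H}\zeta$. This is an instance of the exit problem with $J=\supp\rho$. Apply Proposition~\ref{prop:omega} or Proposition~\ref{prop:fin}.
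\end{proof}

\section{Weak timed similarity and bisimilarity}
\label{sec:main}

\subsection{The decision procedure}

\begin{proposition}\label{prop:regional}
If $R$ is regional, then $F(R)$ is regional and can be computed from $R$ in time polynomial in $|\mathcal{A}|$ and $N$.
\end{proposition}

\begin{proof}
Let $((l,u),s)$ and $((l,\tilde u),\tilde s)$ be equivalent pairs, with $s=(l',v)$ and $\tilde s=(l',\tilde v)$. We show that for each challenge $(k,d,\rho)$ at $(l,u)$ there is a challenge $(k,\tilde d,\rho)$ at $(l,\tilde u)$ with
\[
\pi(u,s,1-d,k)=\pi(\tilde u,\tilde s,1-\tilde d,k).
\]
By symmetry and Proposition~\ref{prop:single}, this implies that $F(R)$ is regional.

If the challenge comes from an edge, the same edge is enabled at $(l,\tilde u)$ and we take $\tilde d=d=0$. If it is a delay, use (R4) to choose $\tilde r$ with $(u,v,1-d)\approx(\tilde u,\tilde v,\tilde r)$. By (R3) there is $\tilde d\geq0$ with
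\[
(u+d,\,v+d,\,1)\approx(\tilde u+\tilde d,\,\tilde v+\tilde d,\,\tilde r+\tilde d).
\]
By (R1), $\tilde r+\tilde d=1$ and $\tilde u+\tilde d\models\inv(l)$, as required.

To test a class of pairs, we test each enabled edge, and each extension of its region by a value $r\leq1$ whose time successor with $r=1$ satisfies $\inv(l)$ on the challenger's clocks. This takes at most $|E|+N$ applications of Proposition~\ref{prop:single}, and there are at most $|L|^2N$ classes.
\end{proof}

\begin{theorem}\label{thm:upper}
The relations $\preceq_\star$ and $\sim_\star$ on $\mathcal{A}$ are regional, and can be computed in time polynomial in $|\mathcal{A}|$ and $N$.
\end{theorem}

\begin{proof}
Put $R_0=S\times S$ and $R_{i+1}=R_i\cap F(R_i)$. By Proposition~\ref{prop:regional} this is a computable decreasing sequence of regional relations, so it stabilises after at most $|L|^2N$ iterations. Its limit $R$ satisfies $R\subseteq F(R)$ and is a weak simulation by Corollary~\ref{cor:short}. Let $R'$ be any weak simulation, regional or not. If $R'\subseteq R_i$, then $R'\subseteq F(R')\subseteq F(R_i)$, and so $R'\subseteq R_{i+1}$. Hence $R$ is $\preceq_\star$.

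For bisimilarity put $R_{i+1}=R_i\cap F(R_i)\cap F(R_i)^{-1}$. These relations are regional and symmetric, so their limit is a weak bisimulation. If $R'$ is a weak bisimulation, then $R'\cup R'^{-1}$ is a symmetric weak simulation, and the same induction places it in every $R_i$.
\end{proof}

\subsection{Lower bounds}

Hardness of timed similarity and bisimilarity for \EXP{} goes back to Laroussinie and Schnoebelen \cite{LS00}. We give direct reductions that use very few clocks.

A \emph{countdown game} consists of a finite set $V$ and a finite set of triples $(v,d,w)$ with $v,w\in V$ and $d$ a positive integer in binary. Let $V_{v,d}$ be the set of those $w$ for which $(v,d,w)$ is such a triple. In a configuration $(v,n)$ with $n\in\mathbb{N}$, Player~1 picks $d\leq n$ with $V_{v,d}\neq\emptyset$, Player~2 picks $w\in V_{v,d}$, and play continues from $(w,n-d)$. Player~1 wins if the counter reaches zero and loses if he is stuck before that. Deciding whether Player~1 wins from a given configuration $(v_0,c)$ is \EXP-complete \cite{JSL08}. We call a configuration or a move \emph{winning} if it is winning for Player~1.

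The first reduction adapts the encoding of these games by one-clock PTAs from \cite{JSL08}.

\begin{proposition}\label{prop:hard-sim}
Deciding $\preceq_\star$ is \EXP-hard for automata with one clock.
\end{proposition}

\begin{proof}
Use one clock $x$ and the locations $V\uplus\{h,f\}$. The invariant of $h$ is $x\leq c$ and the other invariants are true. Whenever $V_{v,d}\neq\emptyset$, the location $v$ has a silent edge with guard $x=d$ that resets $x$ and moves to a uniformly chosen element of $V_{v,d}$. There are edges labelled $a$ to $f$ from each $v\in V$ with guard $x=0$, and from $h$ with guard $x=c$. We claim that $(h,0)\preceq_\star(v_0,0)$ if and only if $(v_0,c)$ is winning.

Suppose that it is winning. Relate all states in location $f$ to each other. Relate $(h,e)$ to $(v,x)$ if $n=c-e+x$ is an integer and either $n=0$, or $x\leq d$ for some winning move $d$ at $(v,n)$. Note that $n=0$ forces $e=c$ and $x=0$. A delay $t$ from $(h,e)$ satisfies $x+t\leq n$, and we answer it by induction on $n$. If $n=0$ or $x+t\leq d$, we wait for time $t$. Otherwise we wait for $d-x$ and take the silent edge. Each outcome $(w,0)$ is related to $(h,e+d-x)$, with counter $n-d$, and answers the rest of the delay. The action $a$ is enabled at $(h,e)$ only if $e=c$, that is, $x=n$. If $n=0$ we answer with $a$. Otherwise $x=d=n$, and we answer with the silent edge followed by $a$. All these answers are finite, so the relation is a weak simulation.

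Conversely, suppose that $(h,0)\preceq_\star(v_0,0)$ and that $(v_0,c)$ is not winning. Take a derivation that answers the delay $c$. To a node with label $(v,x)$ and observation $(\eps,e)$ assign the configuration $(v,n)$ with $n=c-e+x$. Choices and delays preserve this configuration, and a silent edge with guard $x=d$ lowers $n$ by $d$. By Lemma~\ref{lem:leaf} we have $e\leq c$, that is, $x\leq n$.

Among the nodes whose configuration is not winning, choose one with $n$ minimal, and follow a path from it to a leaf. If the path contains a silent edge, the first such edge has $d=x\leq n$. One of its children then has a configuration $(w,n-d)$ that is not winning, contrary to minimality. So the leaf has the same configuration $(v,n)$, and there $e=c$ and $x=n$. Its label simulates $(h,c)$ and can therefore produce $a$ without delay. Hence $n=0$ or $V_{v,n}\neq\emptyset$. In both cases $(v,n)$ is winning, a contradiction.
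\end{proof}

The second reduction uses the defender's forcing technique of Jan\v{c}ar and Srba \cite{JS08}.

\begin{proposition}\label{prop:hard-bisim}
Deciding $\sim_\star$ is \EXP-hard for automata with two clocks.
\end{proposition}

\begin{proof}
Use clocks $x$ and $y$, where $y$ is never reset. All edges are visible and have a single outcome. There are locations $f$, $v$ and $\bar v$ for $v\in V$, with invariant true. Whenever $V_{v,d}\neq\emptyset$, there are also locations $[v,d]$ and $[v,d,w]$ for $w\in V_{v,d}$, with invariant $x\leq0$. The edges are as follows, where $w$ and $w'$ range over $V_{v,d}$.
\begin{itemize}
\item Edges labelled $b$, with guard $x=d$ and resetting $x$, lead from $v$ to $[v,d]$, and from both $v$ and $\bar v$ to every $[v,d,w]$.
\item An edge labelled $w'$ leads from $[v,d]$ to $w'$.
\item An edge labelled $w'$ leads from $[v,d,w]$ to $\bar w$ if $w'=w$, and to $w'$ otherwise.
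\item An edge labelled $a$, with guard $x=0\wedge y=c$, leads from $v$ to $f$.
\end{itemize}
We write states as triples of a location and the values of $x$ and $y$. We claim that $(v_0,0,0)\sim_\star(\bar v_0,0,0)$ if and only if $(v_0,c)$ is not winning. This suffices because \EXP{} is closed under complement.

First, if $(v,n)$ is winning and $n\leq c$, then $(v,0,c-n)\not\sim_\star(\bar v,0,c-n)$, by induction on $n$. For $n=0$ only the first state can perform $a$. Otherwise let $d$ be a winning move, and suppose the states bisimilar. Let the first wait for $d$ and move to $[v,d]$. The second can only wait for $d$ and then move to locations $[v,d,w]$. Thus $([v,d],0,c-n+d)\sim_\star([v,d,w],0,c-n+d)$ for some $w\in V_{v,d}$. The action $w$ now gives $(w,0,c-n+d)\sim_\star(\bar w,0,c-n+d)$, contrary to the induction hypothesis.

For the converse, call $(v,n)\in V\times\mathbb{Z}$ \emph{safe} if $n<0$ or it is not winning. Take the reflexive and symmetric closure of the relation that relates
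\begin{itemize}
\item $(v,x,y)$ to $(\bar v,x,y)$ when $y-x\in\mathbb{N}$ and $(v,c-y+x)$ is safe;
\item $([v,d],0,y)$ to $([v,d,w],0,y)$ when $y\in\mathbb{N}$ and $(w,c-y)$ is safe.
\end{itemize}
Delays preserve these pairs. In a pair of the first kind $a$ is not enabled, since $(v,0)$ is not safe. A move from $v$ to $[v,d]$ is answered by a move from $\bar v$ to some $[v,d,w]$ with $(w,c-y)$ safe; such a $w$ exists because $(v,c-y+d)$ is safe. Every other move labelled $b$ is answered by a move to the same state. In a pair of the second kind, the action $w$ leads to a pair of the first kind and the other actions lead to equal states. The relation is therefore a weak bisimulation.
\end{proof}

Since $N$ is at most exponential in a polynomial in $|\mathcal{A}|$, Theorem~\ref{thm:upper} and Propositions~\ref{prop:hard-sim} and~\ref{prop:hard-bisim} give our main result.

\begin{theorem}\label{thm:main}
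For probabilistic timed automata, and for both $\star=\omega$ and $\star=\fin$, weak timed similarity and weak timed bisimilarity are \EXP-complete. Hardness holds with one clock for similarity and with two clocks for bisimilarity.
\end{theorem}

\section{Beyond single timed automata}
\label{sec:beyond}

\subsection{Networks with hiding}

Silent moves usually arise by composing automata and hiding their communications. In a \emph{network}, the components have disjoint clocks, let time pass together, and synchronise on shared actions. Invariants and guards are conjoined and distributions are multiplied. Hiding renames a set of actions to $\tau$.

\begin{corollary}
Weak timed similarity and bisimilarity are \EXP-complete for networks of probabilistic timed automata with hiding.
\end{corollary}

\begin{proof}
The product automaton, including the supports of its distributions, can be constructed in exponential time. It has only the clocks and clock constants of the components, so $N$ is still singly exponential in the input. Apply Theorem~\ref{thm:upper}. Hardness follows from Theorem~\ref{thm:main}.
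\end{proof}

\subsection{Abstraction over time}

Applying the projection $\Sigma^*\times\Rp\to\Sigma^*$ to all observations of $\mathcal{A}$ gives a system over $\Sigma^*$. On it, $\preceq_\star$ and $\sim_\star$ are \emph{weak time-abstract} similarity and bisimilarity. For $\star=\omega$ the first part of the next statement is known \cite{TH15}; we record it for the sake of $\star=\fin$.

\begin{proposition}
On finite rational systems over $\Sigma^*$ whose steps have observations in $\Sigma\cup\{\eps\}$, the relations $\preceq_\star$ and $\sim_\star$ are computable in polynomial time. Consequently, weak time-abstract similarity and bisimilarity of PTAs are in \EXP.
\end{proposition}

\begin{proof}
Extend states with a pending word $k$, as in $\mathcal{W}$. By the proof of Lemma~\ref{lem:answer}, with clocks and durations omitted, a step with observation $k$ and target $\mu$ is $R$-answered from $s$ exactly when the exit instance with $q_0=(s,k)$, $\rho=\mu$ and $H=\{(u,(s',\eps))\mid u\mathrel{R}s'\}$ is positive. The iteration in Theorem~\ref{thm:upper} then takes polynomial time.

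For a PTA with durations erased, form the quotient of $S$ by region equivalence on $X$. As in Lemma~\ref{lem:quotient}, (R1)--(R3) show that the graph of the quotient map is a weak bisimulation. By Corollary~\ref{cor:compose} it suffices to compare the images of the two states in the quotient, which is a finite system of exponential size.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that hiding internal moves does not raise the complexity of comparing probabilistic timed automata: the weak timed relations are \EXP-complete, as the strong ones are. Long delays can be cut into short ones, one extra clock turns the exact duration of an answer into a condition on regions, and exact matching of distributions in the resulting finite system is a convex problem.

Other equivalences for PTAs have been decided before. Chen, Han and Katoen study a time-abstracting bisimulation \cite{CHK08}. Lanotte, Maggiolo-Schettini and Troina decide a weak bisimulation for a variant of the model \cite{LMT10}; it is computed on the region graph and abstracts from the lengths of delays. Proposition~\ref{prop:fin} is close in spirit to work on Markov decision processes that combines sure objectives with several probability thresholds \cite{BKW24}.

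Our argument relies on answers being allowed to randomise, and it says nothing about relations defined by deterministic schedulers. We also leave open the exact complexity of weak timed bisimilarity with one clock. Branching and divergence-sensitive variants are natural next cases, since their extra conditions constrain the inner nodes and infinite branches of a derivation.

\appendix
\section{Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:leaf}]
Let $\lambda(n)$ be the total mass of the leaves in the subtree at $n$. By induction on $i$, the leaves at most $i$ levels below $n$ have total mass at most $\mass(n)$. Hence $\lambda(n)\leq\mass(n)$. At an inner node, both $\lambda$ and $\mass$ are the sums of their values at the children. So equality at a node implies equality at all its children. Completeness is equality at the root, and therefore $\lambda(n)=\mass(n)>0$ for every $n$.
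\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
For (1), let $\gamma$ and $\gamma'$ be the given couplings. Then
\[
\gamma''(s,s'')=\sum_{s'\in\supp\nu}\frac{\gamma(s,s')\,\gamma'(s',s'')}{\nu(s')}
\]
has marginals $\mu$ and $\xi$ and is supported in $R\mathbin{;}R'$.

For (2), the image under $f\times g$ of a coupling in $(f\times g)^{-1}R$ is a coupling in $R$. Conversely, $\mu$ is coupled with $f_*\mu$ in the graph of $f$, and $g_*\nu$ is coupled with $\nu$ in the converse of the graph of $g$. The composite of the first of these relations, $R$, and the second is $(f\times g)^{-1}R$, so (1) applies.
\end{proof}

\end{document}
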